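\documentclass[conference,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Cdet}{C_{\mathrm{det}}}
\newcommand{\Ccr}{C_{\mathrm{cr}}}
\newcommand{\Cpack}{C_{\mathrm{pack}}}
\newcommand{\Pinf}{P_e^{\mathrm{inf}}}
\newcommand{\Nsym}{N_{\mathrm{sym}}}

\begin{document}

\title{Hybrid Schemes with Coded Noise and the Exact Jamming Threshold of the Gaussian Myopic Channel}
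\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender of power $P$ faces a jammer of power $N$ who observes the whole transmitted block in Gaussian noise of variance $\sigma^2$. Without common randomness, the capacity of this channel is known when $N$ is below $P\sigma^2/(P+\sigma^2)$. Above that level, even the jamming power at which the capacity vanishes has remained open. We determine this threshold. It equals $P/2+(3-2\sqrt2)\sigma^2/2$ when $\sigma^2\le(1+\sqrt2)P$, and $P\sigma^2/(P+\sigma^2)$ otherwise. It is attained by a hybrid scheme that superposes digitally coded random noise on an ordinary codeword. The converse extracts from an arbitrary code a Gaussian component that is independent of the message. We also show that, above $P\sigma^2/(P+\sigma^2)$, the capacity of deterministic codes is exactly the sphere packing rate. Private randomness therefore raises the threshold if and only if $\sigma^2<(1+\sqrt2)P$.
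\end{abstract}

%==============================================================================
\section{Introduction}

The Gaussian myopic channel involves three parties, shown in Fig.~\ref{fig:setup}. A sender (Alice) encodes a message into a real vector of power at most $P$. A jammer (James), who knows the code, observes this vector in white Gaussian noise of variance $\sigma^2$. He then adds to it any vector of power at most $N$. The receiver (Bob) must recover the message from the sum. Alice may use private randomness, but she shares no secret with Bob.

The two extreme cases are classical. A jammer who observes nothing gives the Gaussian arbitrarily varying channel, whose capacity is positive exactly when $N<P$~\cite{csiszar1991}. A jammer who observes the codeword perfectly gives a sphere packing problem~\cite{blachman1962}. Its optimal rate is unknown, but is positive exactly when $N<P/2$. Sarwate~\cite{sarwate2010,sarwate2012} introduced the intermediate, \emph{myopic}, jammer and found the capacity with unlimited common randomness. Dey, Jaggi and Langberg~\cite{dey2019} showed for discrete channels that common randomness can be dropped when the jammer's view is noisy enough. Zhang, Vatedka, Jaggi and Sarwate~\cite{zhang2022} did the same for the Gaussian model, and also identified a region of zero capacity. For every $\sigma^2>0$ their results leave an interval of jamming powers on which it is not known whether any positive rate is achievable. Positivity for finite alphabets is studied in~\cite{budkuley2020,yadav2022}, and~\cite{dey2024} is a survey. To our knowledge, the Gaussian bounds of~\cite{zhang2022} have not been improved.

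Our starting point comes from a different problem. To transmit a source securely, Villard, Piantanida and Shamai~\cite{villard2011} combine the useful signal with \emph{digitally coded random noise}, in the tradition of wiretap coding~\cite{wyner1975}. One layer of their code is conceded to the eavesdropper. The other is decoded by the legitimate receiver, but acts as analog noise on the eavesdropper and keeps her estimation error large. We use this error against a jammer. James cannot imitate another message's coded noise more accurately than he can estimate the noise that was sent. He must therefore spend power on hiding the true noise word, and has less left for moving the conceded layer.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\node (M) at (0,0) {$M$};
\node[draw] (A) at (1.5,0) {Alice};
\node[draw,circle,inner sep=1pt] (p1) at (3.4,-1.2) {$+$};
\node (W) at (2,-1.2) {$W$};
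\node[draw] (J) at (5.2,-1.2) {James};
\node[draw,circle,inner sep=1pt] (p2) at (7,0) {$+$};
\node[draw] (B) at (8.7,0) {Bob};
\node (hM) at (10.2,0) {$\hat M$};
\draw[->] (M) -- (A);
\draw[->] (A) -- node[above,pos=.15]{$X$} (p2);
\draw[->] (3.4,0) -- (p1);
\draw[->] (W) -- (p1);
\draw[->] (p1) -- node[above]{$Z$} (J);
\draw[->] (J) -| node[right,pos=.7]{$S$} (p2);
\draw[->] (p2) -- node[above]{$Y$} (B);
\draw[->] (B) -- (hM);
\end{tikzpicture}
\caption{Transmission in the presence of a myopic jammer.}
\label{fig:setup}
\end{figure}

In this paper, we prove that this strategy tolerates the largest possible jamming power. Section~\ref{sec:def} states the problem and the known bounds. The hybrid scheme is analyzed in Section~\ref{sec:hybrid}. Section~\ref{sec:outer} gives an outer bound for arbitrary codes, and the capacity of deterministic codes. The exact threshold follows in Section~\ref{sec:threshold}.

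\subsection*{Notations}
Vectors lie in $\bR^n$, with Euclidean norm $\norm{\cdot}$ and inner product $\ip{\cdot}{\cdot}$. Logarithms are natural, and $[x]_+=\max(x,0)$. The density of $\cN(0,aI_n)$ is $\varphi_a$. We write
\[
D(s)\triangleq\frac{s\sigma^2}{s+\sigma^2}
\]
for James's minimum mean-square error on a Gaussian variable of variance $s$.

%==============================================================================
\section{Problem Definition and Prior Results}
\label{sec:def}

\subsection{Problem Definition}

Fix $P,N,\sigma^2>0$. The message $M$ is uniform on $\{1,\dots,K\}$. When Alice sends $X$, James observes $Z=X+W$, where $W\sim\cN(0,\sigma^2I_n)$ is independent of $(M,X)$. An \emph{attack} is a transition probability from $Z$ to a vector $S$ with $\norm{S}^2\le nN$. It may depend on the code. Bob receives $Y=X+S$.

\begin{definition}[Code and capacity]
An $n$-code consists of
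\begin{itemize}
\item an encoder, which is a transition probability from $M$ to a vector $X$ with $\norm{X}^2\le nP$,
\item a decoder $g:\bR^n\to\{1,\dots,K\}$.
\end{itemize}
Its error probability $P_e$ is the supremum of $\Pr\{g(Y)\ne M\}$ over all attacks. A rate $R$ is \emph{achievable} if there is a sequence of codes with $n\to\infty$, $P_e\to0$ and $\liminf\frac1n\log K\ge R$. The capacity $C$ is the largest achievable rate. It is denoted by $\Cdet$ when $X$ is required to be a function of $M$.
\end{definition}

An attack is \emph{informed} if it may depend on $(M,Z)$. The supremum of the error probability over informed attacks is denoted by $\Pinf$. Clearly $P_e\le\Pinf$.

\subsection{Prior Results}

Let $A_n(\alpha)$ be the largest number of points in the unit ball of $\bR^n$ whose pairwise distances exceed $2\alpha$, and let
\[
\Cpack(\alpha)\triangleq\limsup_{n\to\infty}\tfrac1n\log A_n(\alpha)\ .
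\]
A packing with $\alpha=\sqrt{N/P}$, scaled by $\sqrt{nP}$, is decoded without error under every attack. Hence
\begin{equation}
C\ge\Cdet\ge\Cpack\big(\sqrt{N/P}\big)\ .\label{eq:trivial}
\end{equation}

\begin{theorem}[Packings~\cite{rankin1955,shannon1959,blachman1962,kabatiansky1978}]
\label{th:pack}
If $\alpha^2\ge\frac12$, then $\Cpack(\alpha)=0$. Otherwise, with $\rho=1-2\alpha^2$,
\[
\frac12\log\frac1{1-\rho^2}\ \le\ \Cpack(\alpha)\ \le\ \frac12\log\frac1{2\alpha^2}\ .
\]
Moreover $\Cpack(\alpha)=O(\rho^2\log(1/\rho))$ as $\rho\to0$.
\end{theorem}

The lower bound is called the Gilbert--Varshamov rate.

Now let $N<P$. If James sends $-cZ$ plus independent white Gaussian noise of variance $\gamma$, Bob sees a rescaled Gaussian channel. The largest equivalent noise variance that James can create in this way is
\begin{equation}
\nu\triangleq\max\Big\{\frac{c^2\sigma^2+\gamma}{(1-c)^2}\ :\ c\ge0,\ \gamma\ge0,\ c^2(P+\sigma^2)+\gamma\le N\Big\}\ .\label{eq:nu}
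\end{equation}
Set $\Ccr\triangleq\frac12\log(1+P/\nu)$. Since $\nu\le\max_{0\le c<1}(N-c^2P)/(1-c)^2=NP/(P-N)$, we have $\Ccr\ge\frac12\log(P/N)$.

\begin{theorem}[Myopic Jammer~\cite{sarwate2012,zhang2022}]
\label{th:prior}
For $N<P$, the capacity with unlimited common randomness is $\Ccr$. Without common randomness:
\begin{itemize}
\item if $N<D(P)$, then $C=\Cdet=\Ccr$,
\item if $N>\Nsym\triangleq\dfrac{P(P+\sigma^2)}{2P+\sigma^2}$, then $C=0$.
\end{itemize}
\end{theorem}

For $D(P)<N<\Nsym$, the bounds of~\cite{zhang2022} are the Gilbert--Varshamov rate from below and $\Ccr$ from above. In particular, they do not decide whether $C>0$ when
\begin{equation}
\max\{P/2\,;\,D(P)\}<N<\Nsym\ .\label{eq:open}
\end{equation}

%==============================================================================
\section{Hybrid Coding against a Myopic Jammer}
\label{sec:hybrid}

Alice spends power $s$ on coded noise and the rest on a codeword for the message.

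\subsection{Main Result}

\begin{theorem}[Hybrid Scheme]
\label{th:hybrid}
Let $s\in[0,P]$ and $\rho\in(0,1)$ satisfy
\begin{equation}
N<(1-\rho^2)\,D(s)+\frac12\Big[P-s-\rho\sqrt{(P-s)(P+3s)}\Big]_+\ .\label{eq:inner}
\end{equation}
Then $C\ge\frac12\log\frac1{1-\rho^2}$. This rate is achievable even against informed attacks.
\end{theorem}

The message codeword plays the part of the common layer of~\cite{villard2011}: James may as well know it. The noise word comes from a codebook whose rate is just above the capacity of his channel, so he estimates it with error $D(s)$, as if it were Gaussian. Each message has its own noise codebook, and no binning is needed. If Bob recognizes a noise word, it tells him the message. If he does not, James has spent about $D(s)$ on hiding it. Uses of an adversary's observation noise for keyless authentication appear in~\cite{graves2023}, and benefits of private randomness against discrete myopic jammers in~\cite{dey2019,yadav2022}.

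\subsection{Proof}

We use the following standard maximal inequality.

\begin{lemma}
\label{lem:max}
For each $t$ in a finite set $\cT$, let $\Sigma_t$ be a sum of independent random variables with values in $[0,b]$, with $\bE[\Sigma_t]\le\mu$. Then $\bE[\max_t\Sigma_t]\le2\mu+b\log|\cT|$.
\end{lemma}

\begin{IEEEproof}
As $e^x\le1+2x$ on $[0,1]$, we have $\bE[e^{\Sigma_t/b}]\le e^{2\mu/b}$. Jensen's inequality then gives $\exp(\bE[\max_t\Sigma_t]/b)\le|\cT|e^{2\mu/b}$.
\end{IEEEproof}

Since~\eqref{eq:inner} is strict, we may assume that $0<s<P$. We may also choose positive $p,\eta,\tau,\tau'$ such that
\begin{equation}
p+s+2\eta\le P\ ,\qquad\tau<\tau'<(1-\rho^2)D(s)\ ,\qquad N<\tau+[\Gamma]_+\ ,\label{eq:param}
\end{equation}
where $\Gamma\triangleq\frac12\big(p-\rho\sqrt{p(p+4s+4\eta)}\big)-\eta$. Fix $0<R<\frac12\log\frac1{1-\rho^2}$, and then $\varepsilon>0$ with
\begin{equation}
R+2\varepsilon<\tfrac12\log\big(D(s)/\tau'\big)\ .\label{eq:eps}
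\end{equation}
Let $I_s\triangleq\frac12\log(1+s/\sigma^2)=\frac12\log(s/D(s))$, $K=\lfloor e^{nR}\rfloor$ and $L=\lceil e^{n(I_s+2\varepsilon)}\rceil$.

\subsubsection{Codebook generation}
Draw $u_1,\dots,u_K$ uniformly on the sphere of radius $\sqrt{np}$. For each $m$, draw $v_{m,1},\dots,v_{m,L}$ uniformly in the ball of radius $\sqrt{ns}$. All draws are independent.

\subsubsection{Encoding}
Given $m$, Alice picks $\ell$ uniformly at random, sets $V=v_{m,\ell}$ and sends $X=u_m+V$. If this violates the power constraint, she sends $0$. This happens only within the event $\cE_1$ below, which we count as an error. We may thus analyze the system in which $u_m+V$ is always sent.

\subsubsection{Decoding}
For $m\ne m'$, let $\Pi_{mm'}$ be the orthogonal projection onto $(u_m-u_{m'})^\perp$. Say that $m$ is \emph{certified against} $m'$ if
\[
\norm{\Pi_{mm'}(Y-u_m-v_{m,\ell})}^2\le n\tau\quad\text{for some }\ell\ .
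\]
Say that $m$ \emph{beats} $m'$ if both of the following hold:
\begin{itemize}
\item $m'$ is not certified against $m$,
\item $m$ is certified against $m'$, or $\norm{Y-u_m}<\norm{Y-u_{m'}}$.
\end{itemize}
Two messages cannot beat each other. Bob outputs the message that beats all others, or $1$ if there is none.

Suppose that $m$ is sent. Let $\cE_1$ be the event that $|\ip{u_m}{V}|>n\eta$, or that
\[
\ip{u_{m'}}{u_m+2V}>\rho\,\norm{u_{m'}}\,\norm{u_m+2V}\quad\text{for some }m'\ne m\ .
\]
Let $\cE_2$ be the event that some $m'\ne m$ is certified against $m$.

\subsubsection{Correct decoding outside $\cE_1\cup\cE_2$}
Fix $m'\ne m$ and let $d=u_m-u_{m'}$. If $m$ is certified against $m'$, it beats $m'$. Otherwise $\norm{\Pi_{mm'}S}^2>n\tau$. Then $N>\tau$, so $\Gamma>N-\tau>0$ by~\eqref{eq:param}. The component of $S$ along $d$ therefore has squared length less than $n\Gamma$.

The signed distance from $X$ to the hyperplane bisecting $u_m$ and $u_{m'}$ is $a=\norm{d}/2+\ip{V}{d}/\norm{d}$. Both $a\norm{d}$ and $a^2$ are at least
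\[
\frac{\norm{d}^2}4+\ip{V}{d}=\frac{np}2-\frac12\ip{u_{m'}}{u_m+2V}+\ip{u_m}{V}\ \ge\ n\Gamma\ ,
\]
where the inequality holds outside $\cE_1$. Thus $a\ge\sqrt{n\Gamma}$. Hence $Y$ stays strictly on the side of $u_m$, and $m$ again beats $m'$.

\subsubsection{Probability of $\cE_1$}
This event does not depend on the attack. A spherical cap of half-angle $\arccos\rho$ has normalized area at most $(1-\rho^2)^{(n-1)/2}$. Together with Chebyshev's inequality, this gives, on average over the codebooks,
\[
\Pr(\cE_1)\le\frac{ps}{n\eta^2}+K(1-\rho^2)^{(n-1)/2}\longrightarrow0\ .
\]

\subsubsection{Probability of $\cE_2$}
Fix $m$ and condition on $u_1,\dots,u_K$. The observation of an informed James is equivalent to $V+W$. Let $\cT$ be a net of mesh $\sqrt n(\sqrt{\tau'}-\sqrt\tau)$ for the ball of radius $\sqrt{nN}$, with $\log|\cT|=O(n)$. Define the cylinders
\[
\cB_{m',\ell}\triangleq\big\{x:\norm{\Pi_{mm'}(x-v_{m',\ell})}^2\le n\tau'\big\}\ ,\qquad
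\cB\triangleq\bigcup_{m'\ne m}\ \bigcup_{\ell}\cB_{m',\ell}\ .
\]
Since $\Pi_{mm'}u_m=\Pi_{mm'}u_{m'}$, the event $\cE_2$ implies that $V+t\in\cB$, where $t$ is the point of $\cT$ nearest to $S$.

Let $f(x,z)=\varphi_{\sigma^2}(z-x)/\varphi_{s+\sigma^2}(z)$. Let $\bar f=f$ where $f\le e^{n(I_s+\varepsilon)}$, and $\bar f=0$ elsewhere. Given $V+W$, the vector $S$ is independent of Alice's index $\ell$. Hence, for every codebook and \emph{every} informed attack,
\begin{equation}
\Pr(\cE_2)\le\Pr\big\{f(V,V+W)>e^{n(I_s+\varepsilon)}\big\}+\int\varphi_{s+\sigma^2}(z)\,\max_{t\in\cT}\Sigma_t(z)\,dz\ ,\label{eq:E2}
\end{equation}
where
\[
\Sigma_t(z)\triangleq\frac1L\sum_{\ell=1}^L\bar f(v_{m,\ell},z)\,\mathbf 1\{v_{m,\ell}+t\in\cB\}\ .
\]
The right-hand side of~\eqref{eq:E2} does not involve the attack. We average it over the noise codebooks. The first term tends to zero, because
\[
\frac1n\log f(V,V+W)=I_s-\frac{\norm{W}^2}{2n\sigma^2}+\frac{\norm{V+W}^2}{2n(s+\sigma^2)}\longrightarrow I_s
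\]
in probability. For the second term we fix $z$ and apply Lemma~\ref{lem:max} twice.

First condition on $\cB$, which is independent of $(v_{m,\ell})_\ell$. The terms of $\Sigma_t(z)$ are then independent and at most $e^{-n\varepsilon}$. Let $\omega_n$ be the volume of the unit ball. The uniform density on the ball of radius $\sqrt{ns}$ is at most $\kappa_n\varphi_s$, with $\kappa_n=(2\pi e/n)^{n/2}/\omega_n=O(\sqrt n)$. Moreover, $x\mapsto\varphi_s(x)f(x,z)$ is the density of
\[
\mu_z\triangleq\cN\Big(\frac{s}{s+\sigma^2}\,z\,,\ D(s)I_n\Big)\ .
\]
The mean of $\Sigma_t(z)$ is thus at most $\kappa_n\mu_z(\cB-t)$, and
\begin{equation}
\bE\Big[\max_t\Sigma_t(z)\Big]\le2\kappa_n\,\bE\Big[\max_t\sum_{m'\ne m}\sum_\ell\mu_z(\cB_{m',\ell}-t)\Big]+O(n)\,e^{-n\varepsilon}\ .\label{eq:first}
\end{equation}

The terms of the double sum are independent as well. Among the translates of a cylinder, the one whose axis passes through the mean has the largest $\mu_z$-measure. Each term is therefore at most
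\[
b_n\triangleq\Pr\big\{D(s)\,\chi^2_{n-1}\le n\tau'\big\}\ ,
\]
which is exponentially small since $\tau'<D(s)$. For any fixed $x$, comparing the volume of a cylinder of length $2\sqrt{ns}$ with that of the ball gives
\[
\Pr\{x\in\cB_{m',\ell}\}\le\frac{2\omega_{n-1}}{\omega_n}\Big(\frac{\tau'}s\Big)^{(n-1)/2}=O(\sqrt n)\Big(\frac{\tau'}s\Big)^{n/2}\ .
\]
By Fubini's theorem, this also bounds the mean of each term. Lemma~\ref{lem:max} now bounds the expectation on the right of~\eqref{eq:first} by
\[
O(\sqrt n)\,e^{n(R+2\varepsilon)}\big(\tau'/D(s)\big)^{n/2}+O(n)\,b_n\ ,
\]
which is exponentially small by~\eqref{eq:eps}. These estimates are uniform in $z$, $m$ and $u_1,\dots,u_K$. The average of the right-hand side of~\eqref{eq:E2} therefore tends to zero.

\subsubsection{End of Proof}
The average of $\Pinf$ over the codebooks tends to zero. There are thus codes, one for each $n$, with $\Pinf\to0$. Letting $R$ increase to $\frac12\log\frac1{1-\rho^2}$ proves Theorem~\ref{th:hybrid}.

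\subsection{Special Cases}

\subsubsection{No coded noise}
For $s=0$, condition~\eqref{eq:inner} reads $N<P(1-\rho)/2$. This is the Gilbert--Varshamov rate, positive for $N<P/2$.

\subsubsection{Coded noise only}
For $s=P$, the rate is positive for $N<D(P)$, which is the range covered by Theorem~\ref{th:prior}.

\subsubsection{A little coded noise}
At $s=0$, the right-hand side of~\eqref{eq:inner} has derivative $(1+\rho)(\frac12-\rho)$ in $s$. Hence, however small $\sigma^2$ is, the scheme strictly exceeds the Gilbert--Varshamov rate for all $P/4<N\le P/2$.

%==============================================================================
\section{Outer Bounds}
\label{sec:outer}

\subsection{Main Results}

\begin{theorem}[Outer Bound]
\label{th:outer}
Let $N>D(P)$. For every achievable rate $R$, there exists $s\in[0,P]$ such that
\begin{equation}
R\le\Cpack(\alpha)\quad\text{for every $\alpha>0$ with }\ D(s)+\alpha^2(P-s)<N\ ,\label{eq:outer1}
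\end{equation}
and, if $N<P$,
\begin{equation}
R\le\Ccr-\frac12\log\Big(1+\frac{s}{\max\{\nu\,;\,\sigma^2\}}\Big)\ .\label{eq:outer2}
\end{equation}
\end{theorem}

\begin{theorem}[Deterministic Codes]
\label{th:det}
If $N>D(P)$, then $\Cdet=\Cpack\big(\sqrt{N/P}\big)$.
\end{theorem}

Against deterministic codes, a myopic jammer of power above $D(P)$ is thus as strong as one who sees the codeword perfectly. A statement of this kind for the bit-flip channel appears in~\cite{dey2019}, in the range where James can degrade Bob's channel below his own. In the Gaussian model, that argument requires $\nu\ge\sigma^2$, which fails for $N$ just above $D(P)$ whenever $\sigma^2>P$.

Our attacks are symmetrization attacks, as in~\cite{csiszar1991,zhang2022}: James makes $Y$ a symmetric function of the true codeword and a fake one. The difference lies in the choice of the fake codeword, which we couple with his observation.

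\subsection{James Learns the Message}

\begin{lemma}
\label{lem:informed}
If $N>D(P)$, there is a sequence $\varepsilon_n\to0$ such that every $n$-code satisfies $\Pinf\le3P_e+2\varepsilon_n$.
\end{lemma}

\begin{IEEEproof}
Let $\beta=P/(P+\sigma^2)$. Given $X$, the variable $\norm{X-\beta Z}^2=\norm{(1-\beta)X-\beta W}^2$ has mean at most $nD(P)$ and variance $O(n)$. Hence $\Pr\{\norm{X-\beta Z}^2>nN\}\le\varepsilon_n$, where $\varepsilon_n=O(1/n)$ does not depend on the code.

Let James draw $(M',X')$ from the conditional law of $(M,X)$ given $Z$. He sends $S=X'-\beta Z$ if this meets his power constraint, and $0$ otherwise. Given $Z$, the pairs $(M,X)$ and $(M',X')$ are independent and identically distributed. Let $\cE$ be the event that both $X$ and $X'$ are within $\sqrt{nN}$ of $\beta Z$, so that $\Pr(\cE)\ge1-2\varepsilon_n$. On $\cE$, the output $Y=X+X'-\beta Z$ is symmetric in the two pairs. Therefore
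\[
2P_e\ge\Pr\{\cE,\,g(Y)\ne M\}+\Pr\{\cE,\,g(Y)\ne M'\}\ge\Pr\{M\ne M'\}-2\varepsilon_n\ .
\]
Now take any informed attack, and run it with $M'$ in place of $M$. This is an ordinary attack, and the two error probabilities differ by at most $\Pr\{M\ne M'\}\le2P_e+2\varepsilon_n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:det}]
The direct part is~\eqref{eq:trivial}. Conversely, take a maximal family of disjoint pairs of messages whose codewords are within $2\sqrt{nN}$ of each other. At most $A_n(\sqrt{N/P})$ messages remain unpaired. An informed James can move every paired codeword to the midpoint of its pair, so
\[
\Pinf\ge\tfrac12\big(1-A_n(\sqrt{N/P})/K\big)\ .
\]
If $P_e\to0$, Lemma~\ref{lem:informed} then forces $K\le2A_n(\sqrt{N/P})$ for large $n$.
\end{IEEEproof}

\subsection{The Analog Part of a Code}

Consider an arbitrary $n$-code, and let $\hat X\triangleq\bE[X|M,Z]$. The estimator $\beta Z$ shows that $\bE\norm{X-\hat X}^2\le nD(P)$. There is thus a unique $s\in[0,P]$ such that
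\[
\bE\norm{X-\hat X}^2=nD(s)\ .
\]
We call $s$ the \emph{noise level} of the code.

In the hybrid scheme, $\hat X$ is roughly the sum of a codeword of power $P-s$ and a Gaussian vector that carries no information about the message. The next lemma gives such a decomposition for every code. It couples distributions through a common Brownian motion, as in~\cite{eldan2020}, and uses the single-crossing property of the mean-square error~\cite{guo2011}, whose short proof we include.

\begin{lemma}
\label{lem:analog}
Consider an $n$-code with noise level $s$.
\begin{enumerate}
\item[(a)] There is a random vector $G$, independent of $M$ and conditionally independent of $X$ given $(M,Z)$, such that $\bE\norm{\hat X-G}^2\le n(P-s)$.
\item[(b)] If $W'\sim\cN(0,\nu'I_n)$ is independent of $(M,X)$, then $I(X;X+W'|M)\ge\frac n2\log\big(1+s/\max\{\nu'\,;\,\sigma^2\}\big)$.
\end{enumerate}
\end{lemma}

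\begin{IEEEproof}
Let $T=1/\sigma^2$, and let $(B_t)$ be a standard Brownian motion in $\bR^n$, independent of $(M,X)$. Put $\xi_t=tX+B_t$ and realize $Z$ as $\sigma^2\xi_T$. Let $\cF_t$ be generated by $M$ and $(\xi_r)_{r\le t}$, and define
\[
\hat X_t=\bE[X|\cF_t]\ ,\qquad e(t)=\tfrac1n\bE\norm{X-\hat X_t}^2\ ,\qquad h(t)=\frac{s}{1+st}\ .
\]
The bridge $(\xi_t-\frac tT\xi_T)_{t\le T}$ is independent of $(M,X,Z)$. Hence $X$ is conditionally independent of $\cF_T$ given $(M,Z)$. In particular, $\hat X_T=\hat X$ and $e(T)=D(s)=h(T)$.

Fix $t<T$. The vector $(\xi_T-\xi_t)/(T-t)$ equals $X$ plus noise of variance $1/(T-t)$, and this noise is independent of $X$ and $\cF_t$. Its best convex combination with $\hat X_t$ shows that $e(T)\le\psi(e(t))$, where $\psi(x)=x/(1+(T-t)x)$. Since $h(T)=\psi(h(t))$ and $\psi$ is strictly increasing,
\begin{equation}
e(t)\ge h(t)\quad\text{for }0\le t\le T\ .\label{eq:cross}
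\end{equation}

(a) As $X$ is bounded, the innovation process
\[
\tilde B_t\triangleq\xi_t-\int_0^t\hat X_r\,dr=B_t+\int_0^t(X-\hat X_r)\,dr
\]
is a standard Brownian motion with respect to $(\cF_t)$~\cite{liptser2001}. In particular it is independent of $M$, which is $\cF_0$-measurable. Set $G=\int_0^Th(t)\,d\tilde B_t$. This vector is independent of $M$ and is $\cF_T$-measurable, which gives both independence properties. From $h'=-h^2$ we get $\int_0^Th^2=s-D(s)$, so that $\bE\norm{G}^2=n(s-D(s))$. Using~\eqref{eq:cross},
\[
\bE\ip{\hat X}{G}=\bE\ip{X}{G}=\int_0^Th(t)\,\bE\ip{X}{X-\hat X_t}\,dt=n\int_0^Th(t)e(t)\,dt\ge n\big(s-D(s)\big)\ .
\]
Finally $\bE\norm{\hat X}^2\le n(P-D(s))$. Expanding $\bE\norm{\hat X-G}^2$ proves (a).

(b) The relation between mutual information and mean-square error~\cite{guo2005} gives $I(X;\xi_t|M)=\frac n2\int_0^te(r)\,dr$. By~\eqref{eq:cross}, this is at least $\frac n2\log(1+st)$ for $t\le T$. Take $t=1/\max\{\nu'\,;\,\sigma^2\}$ and apply the data processing inequality.
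\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:outer}}

Take a sequence of codes achieving $R$, with noise levels $s_n$. Passing to a subsequence, assume that $s_n\to s$. By Lemma~\ref{lem:informed}, $\Pinf\to0$. Let $\alpha$ be as in~\eqref{eq:outer1}. There is $\delta>0$ such that, for large $n$,
\begin{equation}
D(s_n)+\alpha^2(P-s_n)\le N-3\delta\ .\label{eq:delta}
\end{equation}
We construct an informed attack on such a code.

\subsubsection{Coupling the messages}
Let $G$ be as in Lemma~\ref{lem:analog}, and let $\Lambda_m(\cdot|G)$ be the conditional law of $Z$ given $G$ and $M=m$. James draws $G$ from its conditional law given $(M,Z)$. He sets $Z_M=Z$ and, independently for each $m\ne M$, draws $Z_m$ from $\Lambda_m(\cdot|G)$. Let $\Omega=(G,Z_1,\dots,Z_K)$.

Since $G$ is independent of $M$, the law of $\Omega$ is the same for every value of $M$. Thus $\Omega$ is independent of $M$. Given $\Omega$ and $M=m$, the input $X$ has law $\pi_m$, where $\pi_m$ denotes the conditional law of $X$ given $M=m$ and $Z=Z_m$. Let $\hat x_m$ be the mean of $\pi_m$, and let
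\[
e_m=\frac1n\int\norm{x-\hat x_m}^2\,\pi_m(dx)\ ,\qquad q_m=\hat x_m-G\ .
\]
These are functions of $\Omega$. By Lemma~\ref{lem:analog}(a) and~\eqref{eq:delta},
\begin{equation}
\bE\Big[\frac1K\sum_{m=1}^K\Big(e_m+\frac{\alpha^2}n\norm{q_m}^2\Big)\Big]\le N-3\delta\ .\label{eq:avg}
\end{equation}

\subsubsection{Pairing}
Call $m$ \emph{light} if $e_m+\alpha^2\norm{q_m}^2/n\le N-2\delta$. By~\eqref{eq:avg} and Markov's inequality, the expected fraction of light messages is at least $\delta/N$. Put a light message in class $j$ if $j\delta\le e_m<(j+1)\delta$. At most $N/\delta$ classes are nonempty. In class $j$,
\[
\alpha^2\norm{q_m}^2\le nr_j\ ,\qquad r_j\triangleq N-(j+2)\delta\ .
\]
Within each class $j$, select greedily, in lexicographic order, a maximal family of disjoint pairs $\{m,m'\}$ with $\norm{q_m-q_{m'}}^2\le4nr_j$. The remaining points of the class lie in a ball of radius $\sqrt{nr_j}/\alpha$ and are more than $2\sqrt{nr_j}$ apart. There are thus at most $A_n(\alpha)$ of them. The expected fraction of paired messages is therefore at least
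\begin{equation}
\frac\delta N-\frac N\delta\cdot\frac{A_n(\alpha)}K\ .\label{eq:paired}
\end{equation}
The pairing is a function of $\Omega$ alone.

\subsubsection{Attack}
For a pair $\{m,m'\}$ of class $j$, let $w=(\hat x_m+\hat x_{m'})/2$. As $\hat x_m-\hat x_{m'}=q_m-q_{m'}$,
\[
\frac1n\int\norm{x-w}^2\,\pi_m(dx)=e_m+\frac{\norm{q_m-q_{m'}}^2}{4n}\le(j+1)\delta+r_j=N-\delta\ ,
\]
and likewise for $m'$. By Markov's inequality, $\pi_m$ and $\pi_{m'}$ each give mass at least $\delta/N$ to the ball $\cB_w$ of center $w$ and radius $\sqrt{nN}$.

If the true message is paired, James draws $X'$ from the law $\pi$ of its partner, and sends $S=X'-w$ provided that $X'\in\cB_w$. In all other cases he sends $0$. Given $\Omega$, the error probabilities for $m$ and $m'$ add up to at least
\[
\iint_{\cB_w\times\cB_w}\big(\mathbf 1\{g(x+x'-w)\ne m\}+\mathbf 1\{g(x+x'-w)\ne m'\}\big)\,\pi_m(dx)\,\pi_{m'}(dx')\ \ge\ \Big(\frac\delta N\Big)^2\ .
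\]
Since $M$ is uniform given $\Omega$, it follows from~\eqref{eq:paired} that
\[
\Pinf\ge\frac12\Big(\frac\delta N\Big)^2\Big(\frac\delta N-\frac N\delta\cdot\frac{A_n(\alpha)}K\Big)\ .
\]
As $\Pinf\to0$, we get $K\le2(N/\delta)^2A_n(\alpha)$ for large $n$. This proves~\eqref{eq:outer1}.

\subsubsection{End of Proof}
Let $N<P$. Take $c,\gamma\ge0$, not both zero, with $c^2(P+\sigma^2)+\gamma<N$. Let James send $-cZ$ plus independent white Gaussian noise of variance $\gamma$, and send $0$ instead if this exceeds his power. The latter event has vanishing probability. The codes are thus reliable on the Gaussian channel $X\mapsto X+W'$ with noise variance $\nu'=(c^2\sigma^2+\gamma)/(1-c)^2$. Fano's inequality and Lemma~\ref{lem:analog}(b) give
\[
nR-o(n)\le I(X;X+W')-I(X;X+W'|M)\le\frac n2\log\Big(1+\frac P{\nu'}\Big)-\frac n2\log\Big(1+\frac{s_n}{\max\{\nu'\,;\,\sigma^2\}}\Big)\ .
\]
Letting $n\to\infty$, and then $(c,\gamma)$ tend to a maximizer in~\eqref{eq:nu}, proves~\eqref{eq:outer2}.

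%==============================================================================
\section{The Exact Jamming Threshold}
\label{sec:threshold}

\subsection{Main Result}

The inner and outer bounds meet as the rate tends to zero.

\begin{theorem}[Threshold]
\label{th:threshold}
Let
\[
N^*\triangleq\max_{0\le s\le P}\Big\{D(s)+\frac{P-s}2\Big\}=
\begin{cases}
\dfrac P2+\dfrac{3-2\sqrt2}2\,\sigma^2&\text{if }\sigma^2\le(1+\sqrt2)P\ ,\\[3mm]
\dfrac{P\sigma^2}{P+\sigma^2}&\text{otherwise.}
\end{cases}
\]
Then $C>0$ if $N<N^*$, and $C=0$ if $N>N^*$. For deterministic codes, the same holds with $\max\{P/2\,;\,D(P)\}$ in place of $N^*$.
\end{theorem}

\begin{IEEEproof}
The function $D(s)-s/2$ is strictly concave on $[0,\infty)$, and its derivative vanishes at $s^*=(\sqrt2-1)\sigma^2$. The maximum over $[0,P]$ is thus attained at $\min\{s^*\,;\,P\}$, which gives the closed form.

If $N<N^*$, then~\eqref{eq:inner} holds for the maximizing $s$ and all small $\rho>0$, so $C>0$. If $N>N^*$, then $N>D(P)$, and $\alpha=1/\sqrt2$ is admissible in~\eqref{eq:outer1} for every $s\in[0,P]$. Hence $C\le\Cpack(1/\sqrt2)=0$. The last claim follows from Theorems~\ref{th:pack}, \ref{th:prior} and~\ref{th:det}, together with~\eqref{eq:trivial}.
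\end{IEEEproof}

The threshold $N^*$ is always strictly below $\Nsym$. If $\sigma^2<(1+\sqrt2)P$, the maximizing $s$ is interior, so $N^*$ also strictly exceeds $\max\{P/2\,;\,D(P)\}$. Neither end of the interval~\eqref{eq:open} is then the threshold.

The next proposition shows that the upper bound $\Ccr$ is nowhere tight above $D(P)$. It also gives the order at which the capacity vanishes, up to the logarithmic factor left open by Theorem~\ref{th:pack}.

\begin{proposition}
\label{prop:more}
\begin{enumerate}
\item[(a)] If $D(P)<N<P$, then $C<\Ccr$.
\item[(b)] Fix $\sigma^2<(1+\sqrt2)P$ and let $\Delta=N^*-N$. There are constants $c_1,c_2>0$ such that, for small $\Delta>0$,
\[
c_1\Delta^2\le C\le c_2\Delta^2\log(1/\Delta)\ .
\]
In particular, $C=0$ at $N=N^*$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
(a) Apply Theorem~\ref{th:outer} with $R=C$. If $s>0$, the claim follows from~\eqref{eq:outer2}. If $s=0$, let $\alpha^2$ increase to $N/P$ in~\eqref{eq:outer1}. Theorem~\ref{th:pack} then gives $C\le[\frac12\log\frac P{2N}]_+<\frac12\log\frac PN\le\Ccr$.

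(b) For the lower bound, use Theorem~\ref{th:hybrid} with $s=s^*$ and with $\rho$ a small multiple of $\Delta$. For the upper bound, note that $N>D(P)$ when $\Delta$ is small. Since $D(s)=\min_\alpha\{\alpha^2s+(1-\alpha)^2\sigma^2\}$, every $s$ satisfies
\[
D(s)+\alpha^2(P-s)\le\alpha^2P+(1-\alpha)^2\sigma^2\ .
\]
At $\alpha=1/\sqrt2$, the right-hand side equals $N^*$ and has derivative $\sqrt2P-(2-\sqrt2)\sigma^2>0$. Hence some $\alpha$ with $1-2\alpha^2$ of order $\Delta$ is admissible in~\eqref{eq:outer1}, and the last part of Theorem~\ref{th:pack} applies. The case $N=N^*$ follows because $C$ is nonincreasing in $N$.
\end{IEEEproof}

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{c||c|c|c}
 & $N<D(P)$ & $D(P)<N<N^*$ & $N>N^*$\\\hline\hline
Deterministic encoder & $\Ccr$~\cite{zhang2022} & $\Cpack(\sqrt{N/P})$ & $0$\\\hline
Stochastic encoder & $\Ccr$~\cite{zhang2022} & $0<C<\Ccr$ & $0$
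\end{tabular}
\caption{Capacity without common randomness. The middle range is empty when $\sigma^2\ge(1+\sqrt2)P$.}
\label{tab:cases}
\end{table}

\begin{remark}
Table~\ref{tab:cases} collects the results. For every $N\ne D(P)$, the capacity $C$ is now known in closed form if $\sigma^2\ge(1+\sqrt2)P$, and so is $\Cdet$ if $\sigma^2\ge P$. In both cases the capacity drops from $\Ccr$ to $0$ at $N=D(P)$.
\end{remark}

\begin{remark}
We do not determine the value of $C$ for $D(P)<N<N^*$, nor the capacities at $N=D(P)$. For $\sigma^2<N$, inequalities~\eqref{eq:trivial} and~\eqref{eq:outer1} give $\Cpack(\sqrt{N/P})\le C\le\Cpack(\sqrt{(N-\sigma^2)/P})$. A formula for $C$ at all small $\sigma^2$ would therefore yield the sphere packing rate at all its points of continuity.
\end{remark}

\subsection{Numerical Results}

Table~\ref{tab:num} compares, for $P=1$,
\begin{enumerate}
\item[(i)] the threshold of deterministic codes, which is also the limit up to which positive rates were previously known,
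\item[(ii)] the exact threshold $N^*$, attained by the hybrid scheme,
\item[(iii)] the bound $\Nsym$ of~\cite{zhang2022}.
\end{enumerate}
For $\sigma^2=P$, a plain codeword and pure coded noise both fail beyond $N=P/2$. Their superposition, with a fraction $\sqrt2-1$ of the power given to the noise, withstands every $N<(2-\sqrt2)P$, and no code of positive rate withstands more.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{l||c|c|c|c|c}
$\sigma^2$ & $0.25$ & $0.5$ & $1$ & $2$ & $4$\\\hline\hline
(i) Deterministic & $0.500$ & $0.500$ & $0.500$ & $0.667$ & $0.800$\\\hline
(ii) Hybrid (optimal) & $0.521$ & $0.543$ & $0.586$ & $0.672$ & $0.800$\\\hline
(iii) Previous converse & $0.556$ & $0.600$ & $0.667$ & $0.750$ & $0.833$
\end{tabular}
\caption{Jamming thresholds as a function of the observation noise $\sigma^2$ ($P=1$).}
\label{tab:num}
\end{table}

%==============================================================================
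\end{document}
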